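\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Lorentzian harmonic maps without a gauge]{Partial regularity of Lorentzian harmonic maps without a gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C43, 58E20}
\keywords{Lorentzian harmonic map, stationary map, partial regularity, mollification.}

\begin{abstract}
By a theorem of Li and Liu, a stationary harmonic map from a domain in $\R^m$ into a static Lorentzian manifold $N\times\R$ is smooth off a closed $H^{m-2}$-null set. It is smooth everywhere if $N$ carries no harmonic sphere of dimension between $2$ and $m-1$. We give a short proof of both statements, with no assumption on the boundary values. The main observation is that, when the scale of mollification is doubled, the $L^1$ norm of the tangential part of the Laplacian increases at most by a term cubic in the increments of the map. No moving frame, gauge, Hardy space or rectifiability theorem is used.
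\end{abstract}
\maketitle

\section{Introduction}

Let $(N,h_N)$ be a closed Riemannian manifold, isometrically embedded in $\R^K$ with second fundamental form $A$. Let $\Omega\subset\R^m$, $m\ge2$, be an open set with the Euclidean metric. Harmonic maps $u:\Omega\to N$ are the critical points of $\frac12\int_\Omega|\nabla u|^2$, and they solve $-\Delta u=A(u)(\nabla u,\nabla u)$. H\'elein \cite{Helein} showed that weak solutions are smooth when $m=2$. In higher dimensions, stationary solutions are smooth off an $H^{m-2}$-null set. This is due to Evans \cite{Evans} for spheres and to Bethuel \cite{Bethuel} for general $N$.

The proofs we know of for general $N$ first construct a Coulomb frame or gauge. They then apply a div-curl estimate, usually through \cite{CLMS} and the duality of the Hardy space with BMO. This is the route of Rivi\`ere--Struwe \cite{RS} and of its shortest version known to us, by Schikorra \cite{Schikorra}. Hardy spaces were avoided for spheres by Chang--Wang--Yang \cite{CWY}. Di Fratta \cite{DiFratta} recently extended that approach to planar systems whose potential has divergence in $L^q$, $q>1$.

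We consider the Lorentzian target $N\times\R$ with the metric $h_N-\beta\,dt^2$, where $\beta$ is a smooth function on $N$ and $0<\lambda_1\le\beta\le\lambda_2$. The energy of $(u,v)\in W^{1,2}(\Omega,N\times\R)$ is
\[
E_h(u,v)=\frac12\int_\Omega\big(|\nabla u|^2-\beta(u)|\nabla v|^2\big)\,dx,
\]
and its Euler--Lagrange system is
\begin{equation}\label{EL}
-\Delta u=A(u)(\nabla u,\nabla u)+\tfrac12\nabla^N\beta(u)\,|\nabla v|^2,\qquad \dv(\beta(u)\nabla v)=0.
\end{equation}
Isobe treated the case $m=2$ in \cite{Isobe2} and a class of solutions of minimizing type in \cite{Isobe1}. Zhu \cite{Zhu} proved a small energy theorem in all dimensions by the gauge method. The three theorems below are, with small changes, those of Li and Liu \cite{LL}. Their proof rests on Sharp's refinement \cite{Sharp} of \cite{RS} and on Preiss's rectifiability theorem. Our purpose is to prove them by elementary means.

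\begin{defn}
A \emph{weakly Lorentzian harmonic map} is a solution $(u,v)\in W^{1,2}(\Omega,N\times\R)$ of \eqref{EL} in the sense of distributions.
\end{defn}

\begin{defn}
Such a map is \emph{stationary} if the derivative of $E_h\big((u,v)\circ(\mathrm{id}+tY)\big)$ vanishes at $t=0$ for every $Y\in C_0^\infty(\Omega,\R^m)$.
\end{defn}

We write $\Theta_w(x,r)=r^{2-m}\int_{B_r(x)}|\nabla w|^2$. The first result concerns small energy.

\begin{thm}\label{thm:eps}
There is $\epsilon_0=\epsilon_0(m,N)>0$ with the following property. Let $(u,v)$ be a weakly Lorentzian harmonic map on $B_R=B_R(x_0)$ such that $\Theta_u(x,r)\le\epsilon_0^2$ whenever $B_r(x)\subset B_R$. Then $(u,v)$ is smooth in $B_R$. Moreover, for $\alpha\in(0,1)$ and $E=\Theta_u(x_0,R)+\Theta_v(x_0,R)$,
\begin{equation}\label{est}
R\|\nabla(u,v)\|_{L^\infty(B_{R/2})}+R^{1+\alpha}[\nabla(u,v)]_{C^\alpha(B_{R/2})}\le C(m,\alpha,N,\beta)\,(E^{1/2}+E).
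\end{equation}
\end{thm}

The main theorem is the following.

\begin{thm}\label{thm:partial}
Let $(u,v)\in W^{1,2}(\Omega,N\times\R)$ be a stationary Lorentzian harmonic map. Then $(u,v)\in C^\infty(\Omega\setminus S)$ for a relatively closed set $S\subset\Omega$ with $H^{m-2}(S)=0$.
\end{thm}

A condition on the target removes the singular set.

\begin{thm}\label{thm:full}
If in addition there is no nonconstant smooth harmonic map $S^l\to N$ for $l=2,\dots,m-1$, then $(u,v)\in C^\infty(\Omega)$.
\end{thm}

Theorems \ref{thm:partial} and \ref{thm:full} are stated in \cite{LL} for smooth bounded domains and continuous Dirichlet data. Neither assumption is needed here. Estimate \eqref{est} does not have the fourth-power term of the corresponding estimate in \cite{LL}, but our constant also depends on the second derivatives of $\beta$. For constant $v$, Theorem \ref{thm:partial} is Bethuel's theorem on Euclidean domains.

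The new step is Lemma \ref{lem:key}. Let $u_r$ be a mollification of $u$, chosen so that $\Delta u_{2r}$ is an average of $\Delta u_r$. The normal part of $\Delta u_r$ is quadratic in the increments of $u$, and nearby tangent spaces differ to first order. Since averages and orthogonal projections do not increase norms, the tangential part of $\Delta u_r$ grows only by a cubic term when $r$ is doubled. Cubic terms can be summed over all scales. This replaces both the gauge and the div-curl estimate.

Several ingredients have precedents. The quadratic smallness of normal increments is familiar from half-harmonic maps \cite{DR}. Moving tangent vectors through dyadic scales is in the spirit of Tao's renormalization of wave maps \cite{Tao}. The cubic error resembles the one in Constantin--E--Titi \cite{CET}. Lemma \ref{lem:interp} is a variant of the Gagliardo--Nirenberg inequality with a BMO term, and we prove it by a pointwise argument of the kind used by Van Schaftingen \cite{VS}. For Theorem \ref{thm:full} we combine Federer's dimension reduction (see \cite{SU}) with Lin's slicing argument \cite{Lin}. Both are carried out in a single blow-up, so that no rectifiability is needed.

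Section \ref{sec:mono} contains the monotonicity formula. In Section \ref{sec:eps} we prove Theorems \ref{thm:eps} and \ref{thm:partial}, and in Section \ref{sec:full} we prove Theorem \ref{thm:full}. We quote only linear elliptic estimates, the Hardy--Littlewood maximal theorem, a density theorem for $L^1$ functions and, at the very end, the removal of point singularities in dimension two.

\section{Monotonicity formula}\label{sec:mono}

We begin with the decay of the energy of $v$. It takes the place of the bound $\nabla v\in L^p$, $p<\infty$, which the arXiv version of \cite{LL} draws from Meyers's theorem. For a coefficient that is only bounded and measurable, that theorem covers only $p$ close to $2$.

\begin{lem}\label{lem:v}
There are $\gamma\in(0,1)$ and $C$, depending only on $m,\lambda_1,\lambda_2$, such that every weakly Lorentzian harmonic map satisfies
\[
\Theta_v(x,r)\le\int_{B_r(x)}|y-x|^{2-m}|\nabla v|^2dy\le C(r/R)^{2\gamma}\,\Theta_v(x,R)
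\]
for $B_R(x)\subset\Omega$ and $0<r\le R$.
\end{lem}

\begin{proof}
The De Giorgi--Nash theorem \cite[Chapter 4]{HL} applies to $\dv(b\nabla v)=0$ for any measurable $b$ with $\lambda_1\le b\le\lambda_2$. It states that
\[
\osc_{B_r(x)}v\le C(r/R)^\gamma R^{-m}\int_{B_R(x)}|v-c|\qquad(r\le R/2,\ c\in\R).
\]
With the inequalities of Caccioppoli and Poincar\'e, this gives
\begin{equation}\label{DG}
\Theta_v(x,r)^{1/2}\le C(r/R)^{\gamma}R^{1-m}\int_{B_R(x)}|\nabla v|\qquad(r\le R/4).
\end{equation}
Hence $\Theta_v(x,r)\le C(r/R)^{2\gamma}\Theta_v(x,R)$ for all $r\le R$. Now sum over dyadic annuli.
\end{proof}

\begin{lem}\label{lem:mono}
If $(u,v)$ is stationary, $B_r(x)\subset\Omega$ and $0<s<r$, then
\[
\Big|\Theta_u(x,r)-\Theta_u(x,s)-2\int_{B_r(x)\setminus B_s(x)}\frac{|(y-x)\cdot\nabla u|^2}{|y-x|^{m}}\,dy\Big|\le C\,\Theta_v(x,r).
\]
\end{lem}

\begin{proof}
Put $e_{ij}=\partial_iu\cdot\partial_ju-\beta(u)\partial_iv\,\partial_jv$ and $e=e_{ii}$, with summation over repeated indices. Changing variables by $\mathrm{id}+tY$ in the energy and differentiating at $t=0$, we get
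\begin{equation}\label{stat}
\int_\Omega\big(2e_{ij}\,\partial_iY^j-e\dv Y\big)=0.
\end{equation}
Let $x=0$, take $Y=\eta(|y|)y$, and let $\eta$ tend to the indicator function of $[0,t]$. For almost every $t$ this yields
\[
\frac{d}{dt}\Big(t^{2-m}\int_{B_t}e\Big)=2t^{-m}\int_{\partial B_t}e_{ij}y^iy^j.
\]
Integrate from $s$ to $r$, and bound the terms containing $v$ by Lemma \ref{lem:v} with $R=r$.
\end{proof}

\section{Proof of Theorem \ref{thm:eps} and Theorem \ref{thm:partial}}\label{sec:eps}

For $p\in N$, let $P_p$ be the orthogonal projection of $\R^K$ onto $T_pN$, and let $Q_p=I-P_p$. By Taylor's formula and compactness,
\begin{equation}\label{geom}
|P_p-P_q|\le C|p-q|,\qquad |Q_p(q-p)|\le C|p-q|^2\qquad(p,q\in N).
\end{equation}

Fix a radial probability density $\sigma\in C_0^\infty(B_1)$, and write $\sigma_r=r^{-m}\sigma(\cdot/r)$. We use the classical infinite convolution $\rho=\sigma_{1/2}*\sigma_{1/4}*\cdots$. This is the density of $\sum_{j\ge1}2^{-j}\xi_j$, where the $\xi_j$ are independent with density $\sigma$. It lies in $C_0^\infty(B_1)$ and satisfies $\rho_{2r}=\sigma_r*\rho_r$. The mollifications $u_r=\rho_r*u$ therefore obey
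\begin{equation}\label{refine}
u_{2r}=\sigma_r*u_r.
\end{equation}

We record two consequences, valid wherever the mollifications are defined. First, \eqref{refine} gives $|u_{2s}(x)-u_s(x)|\le s\sup_{B_s(x)}|\nabla u_s|$. For Lebesgue points $x,y$ at distance $r$, telescoping then gives
\begin{equation}\label{tele}
|u(x)-u(y)|\le\sum_{s=r,\,r/2,\,r/4,\dots}s\Big(\sup_{B_s(x)}|\nabla u_s|+\sup_{B_s(y)}|\nabla u_s|\Big).
\end{equation}
Second, since $\sigma$ is radial, the mean value formula gives $|\sigma_r*w(x)-w(x)|\le r^2\sup_{B_r(x)}|\Delta w|$ for smooth $w$. Taking $w=\nabla u_r$, for which $\Delta w=\nabla\sigma_{r/2}*\Delta u_{r/2}$, we obtain
\begin{equation}\label{step}
r\,|\nabla u_{2r}(x)-\nabla u_r(x)|\le C\sup_{z\in B_r(x)}r^{2-m}\int_{B_{r/2}(z)}|\Delta u_{r/2}|.
\end{equation}
The next lemma controls the right-hand side.

\begin{lem}\label{lem:key}
Let $u\in W^{1,2}(B_2,N)$ with $\Delta u\in L^1(B_2)$. Then, with $C=C(m,N)$,
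\[
\int_{B_1}|\Delta u_1|\le\int_{B_2}|P_u\Delta u|+C\int_{B_2}\int_{B_2}\Big(|u(x)-u(y)|^2+\frac{|u(x)-u(y)|^3}{|x-y|^{m+2}}\Big)dx\,dy.
\]
\end{lem}

\begin{proof}
We have $\Delta u_r(y)=\int\Delta\rho_r(y-z)\,(u(z)-u(y))\,dz$. So \eqref{geom} gives
\begin{equation}\label{normal}
|Q_{u(y)}\Delta u_r(y)|\le Cr^{-m-2}\int_{B_r(y)}|u(z)-u(y)|^2dz.
\end{equation}
For $r=1$ this bounds the normal part of $\Delta u_1$.

For the tangential part, set $I(r)=\int_{B_{2-r}}|P_u\Delta u_r|$. From $P_p=P_pP_q+(P_p-P_q)Q_q$ we get
\[
|P_pZ|\le|P_qZ|+C|p-q|\,|Q_qZ|\qquad(p,q\in N,\ Z\in\R^K).
\]
Apply this with $p=u(x)$, $q=u(y)$ and $Z=\Delta u_r(y)$. By \eqref{refine},
\[
|P_{u(x)}\Delta u_{2r}(x)|\le\int\sigma_r(x-y)\Big(|P_{u(y)}\Delta u_r(y)|+C|u(x)-u(y)|\,|Q_{u(y)}\Delta u_r(y)|\Big)dy.
\]
Insert \eqref{normal}, use $ab^2\le a^3+b^3$, and integrate over $x\in B_{2-2r}$. The result is
\[
I(2r)\le I(r)+Cr^{-m-2}\iint_{\{x,y\in B_2,\ |x-y|<r\}}|u(x)-u(y)|^3dx\,dy.
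\]
Now sum over $r=\frac12,\frac14,\dots$. The sum of $r^{-m-2}$ over dyadic $r>|x-y|$ is at most $C|x-y|^{-m-2}$. Also $I(r)\to\int_{B_2}|P_u\Delta u|$ as $r\to0$, because $\Delta u_r=\rho_r*\Delta u$ and $\Delta u\in L^1$. This gives the required bound for $I(1)$.
\end{proof}

The quantity whose decay we shall prove is the scale invariant seminorm
\[
D(B)=\sup\{s\,|\nabla u_s(x)|:\ B_s(x)\subset B\}.
\]
Both error terms of Lemma \ref{lem:key} have bounds that are linear in it.

\begin{lem}\label{lem:interp}
Let $u\in W^{1,2}(B_{10},\R^K)$ with $\delta=D(B_{10})<\infty$. Then
\[
\int_{B_2}\int_{B_2}\Big(|u(x)-u(y)|^2+\frac{|u(x)-u(y)|^3}{|x-y|^{m+2}}\Big)dx\,dy\le C\delta\Big(\|\nabla u\|_{L^2(B_{10})}+\|\nabla u\|^2_{L^2(B_{10})}\Big).
\]
\end{lem}

\begin{proof}
We may assume that $u$ is not constant. Let $M$ be the maximal function of $|\nabla u|1_{B_{10}}$. For $x\in B_2$ and $s<4$ we have $s\sup_{B_s(x)}|\nabla u_s|\le\min\{\delta,CsM(x)\}$. By symmetry it suffices to integrate over pairs with $M(y)\le M(x)$. For such pairs, with $r=|x-y|$, inequality \eqref{tele} gives
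\[
|u(x)-u(y)|\le C\sum_{j\ge0}\min\{\delta,2^{-j}rM(x)\}\le C\min\big\{rM(x),\sqrt{\delta rM(x)}\big\}.
\]
So the quadratic term is at most $C\delta\int_{B_2}M$. For fixed $x$ and $M=M(x)$, the integral of the cubic term in $y$ is at most
\[
C\int_0^{\delta/M}M^3\,dr+C\int_{\delta/M}^\infty(\delta M)^{3/2}r^{-3/2}\,dr=3C\delta M^2.
\]
The maximal theorem $\|M\|_{L^2}\le C\|\nabla u\|_{L^2(B_{10})}$ finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:eps}}]
We may take $B_R(x_0)=B_1$ and $\epsilon_0\le1$. By \eqref{EL},
\begin{equation}\label{structure}
|\Delta u|\le C(|\nabla u|^2+|\nabla v|^2),\qquad |P_u\Delta u|\le C|\nabla v|^2.
\end{equation}
Fix $\Lambda\ge E$. In Steps 1 and 2 we work on compact subsets of $B_1$ and with small radii. The constants $C$ may depend on the compact set and on $m,\alpha,N,\beta,\Lambda$.

\smallskip
\emph{Step 1: H\"older continuity.} The hypothesis gives $D(B_1)\le C(m)\epsilon_0$. Let $B_{6r}(x)\subset B_1$. For $z\in B_r(x)$, apply Lemmas \ref{lem:key} and \ref{lem:interp} on $B_{5r}(z)$, rescaled so that $r/2$ becomes the unit length. Inserting the result in \eqref{step}, we find
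\[
r\,|\nabla u_{2r}(x)-\nabla u_r(x)|\le C_0\epsilon_0\,D(B_{6r}(x))+C\,\Theta_v(x,6r),\qquad C_0=C_0(m,N).
\]
By the definition of $D$, we also have $r|\nabla u_{2r}(x)|\le\frac12D(B_{6r}(x))$. Fix $\epsilon_0$ with $C_0\epsilon_0\le\frac14$. Then Lemma \ref{lem:v} gives
\[
r\,|\nabla u_r(x)|\le\tfrac34D(B_{6r}(x))+Cr^{2\gamma}.
\]
If $B_s(y)\subset B_r(x)$, then $B_{6s}(y)\subset B_{6r}(x)$. Applying the last inequality to all such balls, we obtain
\[
D(B_r(x))\le\tfrac34D(B_{6r}(x))+Cr^{2\gamma}.
\]
Choose $a=\frac34\,2^{-j}$, $j\in\mathbb N$, so small that $a\le2\gamma$ and $\frac34\,6^a<1$. Iteration gives $D(B_r(x))\le Cr^a$. Thus $|\nabla u_r|\le Cr^{a-1}$, and $u\in C^a_{loc}$ by \eqref{tele}.

\smallskip
\emph{Step 2: smoothness.} The coefficient $\beta(u)$ is now H\"older continuous. The Schauder estimate in divergence form \cite[Section 8.11]{GT} then bounds $v$ in $C^{1,a}_{loc}$, up to an additive constant. In particular $|\Delta u|\le C(1+|\nabla u|^2)$.

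Test $\Delta u$ with $\eta^2(u-u(x))$, where $\eta$ is a cutoff between $B_{2r}(x)$ and $B_{4r}(x)$. Since $|u-u(x)|\le Cr^a$ there, the quadratic term is absorbed for small $r$, and we get
\[
\int_{B_{2r}(x)}|\Delta u|\le C\int_{B_{2r}(x)}(1+|\nabla u|^2)\le Cr^{m-2+2a}.
\]
By \eqref{step}, $|\nabla u_{2r}-\nabla u_r|\le Cr^{2a-1}$. If $a<\frac12$, summation over the larger dyadic radii gives $|\nabla u_r|\le Cr^{2a-1}$, so that $u\in C^{2a}_{loc}$. After $j$ repetitions we reach $a=\frac34$, and then the same sum gives $|\nabla u_r|\le C$. Hence $u$ is locally Lipschitz.

We now have $\Delta v=-\beta(u)^{-1}\nabla(\beta\circ u)\cdot\nabla v$, and so
\[
|\Delta u|+|\Delta v|\le C(|\nabla u|+|\nabla v|).
\]
The interior $W^{2,p}$ estimates \cite[Chapter 9]{GT} yield
\begin{equation}\label{linear}
\|\nabla(u,v)\|_{C^\alpha(B_{1/2})}\le C(m,\alpha,N,\beta,\Lambda)\,E^{1/2},
\end{equation}
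and Schauder's estimates yield $(u,v)\in C^\infty(B_1)$. Taking $\Lambda=1$ proves \eqref{est} for $E\le1$.

\smallskip
\emph{Step 3: the estimate for $E>1$.} This step is not used for Theorems \ref{thm:partial} and \ref{thm:full}. Here $C=C(m,\alpha,N,\beta)$. By \eqref{EL},
\[
\Delta(\beta\circ u)=\mathrm{Hess}\,\beta(\partial_iu,\partial_iu)-\tfrac12|\nabla^N\beta(u)|^2|\nabla v|^2.
\]
Let $x\in B_{1/2}$ and $r\le\frac14$. Integration against a cutoff gives $\int_{B_r(x)}|\nabla^N\beta(u)|^2|\nabla v|^2\le Cr^{m-2}$. Since $|\Delta v|\le C|\nabla^N\beta(u)||\nabla v||\nabla u|$, it follows that $\int_{B_r(x)}|\Delta v|\le Cr^{m-2}$. The Newtonian potential $\varphi$ of $1_{B_{1/4}(x)}\Delta v$ therefore satisfies
\[
r^{-m}\int_{B_r(x)}|\nabla\varphi|\le C\int_{B_{1/4}(x)}\max\{r,|z-x|\}^{1-m}|\Delta v(z)|\,dz\le C/r.
\]
The function $v-\varphi$ is harmonic in $B_{1/4}(x)$, so $|\nabla(v-\varphi)|\le CE^{1/2}$ on $B_{1/8}(x)$. For $r=E^{-1/2}/8$ we obtain $r^{1-m}\int_{B_r(x)}|\nabla v|\le C$. By \eqref{DG}, $\Theta_v(x,r/4)\le C$. Applying \eqref{linear} on the balls $B_{r/4}(x)$ bounds the left side of \eqref{est} by $Cr^{-1-\alpha}\le CE$.
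\end{proof}

For stationary maps, smallness on one ball is enough.

\begin{cor}\label{cor:eps}
There is $\epsilon_1=\epsilon_1(m,N,\beta)>0$ with the following property. If $(u,v)$ is stationary in $B_r(x)$ and $\Theta_u(x,r)+\Theta_v(x,r)\le\epsilon_1$, then $(u,v)$ is smooth in $B_{r/2}(x)$, and $\|u\|_{C^{1,1/2}(B_{r/4}(x))}\le C(m,N,\beta,r)$.
\end{cor}

\begin{proof}
For $B_s(y)\subset B_{r/2}(x)$, Lemma \ref{lem:mono} gives
\[
\Theta_u(y,s)\le\Theta_u(y,r/2)+C\Theta_v(y,r/2)\le C\epsilon_1.
\]
Choose $\epsilon_1$ with $C\epsilon_1\le\epsilon_0^2$, and apply Theorem \ref{thm:eps} on $B_{r/2}(x)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:partial}}]
Let $S$ be the set of points of $\Omega$ having no neighborhood in which $(u,v)$ is smooth. It is closed in $\Omega$. By Corollary \ref{cor:eps},
\begin{equation}\label{lower}
\liminf_{r\to0}\big(\Theta_u(x,r)+\Theta_v(x,r)\big)\ge\epsilon_1\qquad\text{for }x\in S.
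\end{equation}
For any $f\in L^1_{loc}$, we have $r^{2-m}\int_{B_r(x)}|f|\to0$ at $H^{m-2}$-almost every $x$ \cite[Section 2.4.3]{EG}. Taking $f=|\nabla u|^2+|\nabla v|^2$ gives $H^{m-2}(S)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:full}}\label{sec:full}

Suppose that $x_0\in S$. Then $m\ge3$, since $H^0(S)=0$ when $m=2$. We shall construct a harmonic sphere.

By Lemmas \ref{lem:v} and \ref{lem:mono}, there is $\Lambda$ such that $\Theta_u(x,r)\le\Lambda$ and $\Theta_v(x,r)\le\Lambda r^{2\gamma}$ for $x$ near $x_0$ and small $r$. A \emph{blow-up sequence} is a sequence
\[
(U_n,V_n)(y)=(u,v)(x_n+r_ny),\qquad x_n\to x_0,\quad r_n\to0,
\]
for which $|\nabla U_n|^2dy$ converges weakly to a Radon measure $\mu$ on $\R^m$. The bound on $\Theta_u$ allows us to arrange this convergence by passing to a subsequence. The bound on $\Theta_v$ gives $\nabla V_n\to0$ in $L^2_{loc}$. Put $\Theta_\mu(y,r)=r^{2-m}\mu(B_r(y))$, so that $\Theta_\mu\le\Lambda$. For a linear subspace $L\subset\R^m$, we call the sequence \emph{$L$-invariant} if $\zeta\cdot\nabla U_n\to0$ in $L^2_{loc}$ for every $\zeta\in L$.

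\begin{lem}\label{lem:blow}
Every blow-up sequence has the following properties.
\begin{enumerate}
\item[(a)] $\Theta_\mu(y,r)$ is nondecreasing in $r$. We denote its limit as $r\to0$ by $\theta_\mu(y)$. If $\Theta_\mu(0,\cdot)$ is constant, then $y\cdot\nabla U_n\to0$ in $L^2_{loc}$.
\item[(b)] The set $G=\{\theta_\mu<\epsilon_1\}$ is open. A subsequence of $U_n$ converges in $C^1_{loc}(G)$ to a smooth harmonic map $w$, and $\mu=|\nabla w|^2dy$ on $G$. In particular $\theta_\mu=0$ on $G$.
\item[(c)] If the sequence is $L$-invariant, then $\mu$ is invariant under translations along $L$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $n\to\infty$ in Lemma \ref{lem:mono}, using radii whose spheres are $\mu$-null. The other radii follow by left continuity. If $\Theta_\mu(0,\cdot)$ is constant, we get $y\cdot\nabla U_n\to0$ in $L^2(B_r\setminus B_s)$ for $0<s<r$. The remaining part is controlled by $\limsup_n\int_{B_s}|y\cdot\nabla U_n|^2\le\Lambda s^m$.

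(b) Near each point of $G$, Corollary \ref{cor:eps} bounds $U_n$ in $C^{1,1/2}$ for large $n$. So $\theta_\mu=0$ near that point, and the Arzel\`a--Ascoli theorem applies. Since $\nabla V_n\to0$, the limit is a $C^1$ weakly harmonic map, hence smooth.

(c) Take $Y=\phi\zeta$ in \eqref{stat}, with $\zeta\in L$ and $\phi\in C_0^\infty(\R^m)$. In the limit we get $\int\zeta\cdot\nabla\phi\,d\mu=0$.
\end{proof}

\begin{lem}\label{lem:cone}
There are a subspace $L$ of dimension $k\le m-2$ and an $L$-invariant blow-up sequence such that $\Theta_\mu(0,\cdot)$ is a constant $\theta\ge\epsilon_1$ and $\theta_\mu=0$ outside $L$.
\end{lem}

\begin{proof}
By \eqref{lower}, the choice $x_n=x_0$ gives a blow-up sequence with $\mu\ne0$. Among all $L$-invariant blow-up sequences with $\mu\neq0$, choose one for which $k=\dim L$ is largest. By Lemma \ref{lem:blow}(c), $cR^k\le\mu(B_R)\le\Lambda R^{m-2}$ for some $c>0$ and all large $R$. Hence $k\le m-2$.

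We can rescale this sequence as follows. Let $z\in\R^m$, and let $t_j\to0$ or $t_j\to\infty$. Along a subsequence, the measures $t_j^{2-m}\mu(z+t_j\,\cdot)$ converge to a measure $\mu'$. By monotonicity, $\Theta_{\mu'}(0,\cdot)$ is the constant $\lim_j\Theta_\mu(z,t_j)$. If $n_j$ grows fast enough, then $(U_{n_j},V_{n_j})(z+t_jy)$ is an $L$-invariant blow-up sequence with measure $\mu'$.

Using $z=0$ and $t_j\to\infty$, we may assume that $\Theta_\mu(0,\cdot)\equiv\theta>0$. Then $\theta\ge\epsilon_1$ by (b), and $y\cdot\nabla U_n\to0$ in $L^2_{loc}$ by (a).

Suppose that $\theta_\mu(z)>0$ for some $z\notin L$. From $|z\cdot\nabla U_n|\le|y\cdot\nabla U_n|+|y-z||\nabla U_n|$ we get
\[
\limsup_{n\to\infty}\ t^{2-m}\int_{B_{Rt}(z)}|z\cdot\nabla U_n|^2dy\le\Lambda R^mt^2\qquad(R,t>0).
\]
Rescale at $z$ with $t_j\to0$ and $n_j$ growing fast enough. This produces an $(L+\R z)$-invariant blow-up sequence with $\mu'\ne0$, which contradicts the choice of $k$.
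\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:full}}]
Take the sequence of Lemma \ref{lem:cone}. Write $y=(y',y'')\in L\times L^\perp$, and let $\nabla'$ be the gradient along $L$. By Lemma \ref{lem:blow}, we may assume that $U_n$ converges in $C^1_{loc}(\R^m\setminus L)$ to a harmonic map $w$ with $\nabla'w=0$ and $y\cdot\nabla w=0$. Thus $w(y)=\omega(y''/|y''|)$ for a smooth harmonic map $\omega:S^{m-k-1}\to N$.

\smallskip
\emph{Case 1: $k\le m-3$.} A bounded part of $L$ is covered by $Cs^{-k}$ balls of radius $s$, each of $\mu$-measure at most $\Lambda s^{m-2}$. Hence $\mu(L)=0$, and $\mu=|\nabla w|^2dy$ on $\R^m$. Since $\mu\ne0$, the map $\omega$ is not constant. As $2\le m-k-1\le m-1$, this contradicts the hypothesis.

\smallskip
\emph{Case 2: $k=m-2$.} We follow the slicing argument of \cite{Lin}. The functions
\[
g_n(y')=1_{\{|y'|<2\}}\int_{|y''|<2}|\nabla'U_n|^2dy''
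\]
tend to $0$ in $L^1(L)$. Put $\eta_n=\|g_n\|_{L^1}^{1/2}+1/n$. The maximal function $Mg_n$ exceeds $\eta_n$ only on a set of measure at most $C\eta_n$. By Theorem \ref{thm:partial}, the singular set of $(U_n,V_n)$ projects to a null set of $L$. So we can choose $y_n'\to0$ such that $Mg_n(y_n')\le\eta_n$ and $U_n$ is smooth near the disc $T_n=\{y_n'\}\times\{|y''|\le1\}$.

The function $F_n(t)=\max_{y\in T_n}\Theta_{U_n}(y,t)$ is continuous and tends to $0$ as $t\to0$. For each fixed $t>0$ we have $\liminf_nF_n(t)\ge\theta\ge\epsilon_1$. Hence there are $t_n\to0$ and $y_n=(y_n',y_n'')\in T_n$ with
\[
\Theta_{U_n}(y_n,t_n)=F_n(t_n)=\epsilon_1/2.
\]
Since $\nabla U_n$ is locally uniformly bounded outside $L$, we must have $y_n''\to0$.

A subsequence of $(\tilde U_n,\tilde V_n)(y)=(U_n,V_n)(y_n+t_ny)$ is a blow-up sequence. Call its measure $\tilde\mu$. The sequence is $L$-invariant, because for fixed $R$ and large $n$,
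\[
\int_{B_R}|\nabla'\tilde U_n|^2\le t_n^{2-m}\int_{|y'-y_n'|<Rt_n}g_n\le CR^{m-2}\eta_n.
\]
By the choice of $y_n$ and $t_n$,
\[
\tilde\mu(\overline{B}_1)\ge\epsilon_1/2,\qquad\Theta_{\tilde\mu}((0,y''),1)\le\epsilon_1/2\quad\text{for all }y''\in L^\perp.
\]
Parts (a) and (c) of Lemma \ref{lem:blow} now give $\theta_{\tilde\mu}\le\epsilon_1/2$ everywhere. By part (b), $\tilde\mu=|\nabla\tilde w|^2dy$ for a smooth harmonic map $\tilde w:\R^m\to N$, which is nonconstant and independent of $y'$. The bound $\tilde\mu(B_R)\le\Lambda R^{m-2}$ shows that $\tilde w$ has finite energy on $L^\perp\cong\R^2$.

A harmonic map of finite energy on a punctured disc extends smoothly across the puncture \cite[Theorem 3.6]{SaU}. By conformal invariance, $\tilde w$ therefore defines a nonconstant harmonic map $S^2\to N$. This again contradicts the hypothesis. Hence $S$ is empty.
\end{proof}

\end{document}
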